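\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PI}{\mathbb{P}\mathrm{Inj}}
\newcommand{\NC}{\mathtt{NC}}
\newcommand{\NSp}{\mathtt{NSp}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\Fin}{\mathtt{Fin}_*}
\newcommand{\Epi}{\mathtt{Epi}}
\newcommand{\FI}{\mathtt{FI}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Nv}{\mathrm{N}}

\DeclareMathOperator{\Fun}{Fun}
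\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Noncommutative CW-spectra as modules, the attaching maps of the rank filtration, and an algebraic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arone, Barnea and Schlank filtered the mapping spectra $\SSS^{k,l}$ between matrix algebras by rank, identified the subquotients, and deduced a model for the rationalization of the $\infty$-category $\NSp$ of noncommutative CW-spectra. We give an integral model. As a symmetric monoidal $\infty$-category, $\NSp$ consists of the modules over one explicit commutative ring in diagrams of spectra on Hilbert spaces and embeddings up to scalar. This describes each $\SSS^{k,l}$ as a filtered spectrum.

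We then study the attaching maps. After localization at any ring spectrum, no nonzero subquotient beyond the first splits off. We find the exact range in which $\SSS^{k,l}$ agrees with connective $K$-theory, and the first homotopy group outside it. For example, $\pi_{2k-1}\SSS^{k,1}$ is cyclic of order $k!\cdot\lcm(1,\ldots,k+1)$. Finally, we answer a question of Arone, Barnea and Schlank by giving a differential graded model for the rationalization of $\NSp$, tensor product included.
\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{ABS1} Arone, Barnea and Schlank constructed the stable symmetric monoidal $\infty$-category $\NSp$ of noncommutative CW-spectra. It is compactly generated by the suspension spectra of the matrix algebras $M_k$, so it is determined by the spectra
\[
\SSS^{k,l}=\Hom_{\NSp}(\Sigma^\infty_{\NC}M_k,\Sigma^\infty_{\NC}M_l)
\]
and their composition products. In~\cite{ABS2} they defined the rank filtration
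\[
*=\SSS^{k,l,0}\to\SSS^{k,l,1}\to\cdots\to\SSS^{k,l,\lfloor k/l\rfloor}=\SSS^{k,l}.
\]
Their main theorem~\cite[Theorem 8.8]{ABS2} identifies the subquotients $\SSS^{k,l}_m=\SSS^{k,l,m}/\SSS^{k,l,m-1}$, compatibly with composition:
\begin{equation}\label{eq: layers}
\SSS^{k,l}_m\simeq\Sigma^\infty\Inj(\CC^{lm},\CC^k)_+\wedge_{U(m)}\cL_m^\diamond.
\end{equation}
Here $\Inj$ denotes isometric embeddings, $\cL_m$ is the complex of proper orthogonal decompositions of $\CC^m$, and $\diamond$ is unreduced suspension. Let $\PI$ be the $\infty$-category of nonzero finite-dimensional Hilbert spaces, with mapping spaces $\PI(V,W)=\Inj(V,W)/U(1)$ and with the tensor product. Since $\cL_m^\diamond$ is rationally trivial for $m>1$, they obtain a symmetric monoidal equivalence~\cite[Theorem 10.5]{ABS2}
\begin{equation}\label{eq: rational}
\NSp_\QQ\simeq\Fun(\PI,\Sp_\QQ).
\end{equation}

Formula~\eqref{eq: layers} does not say how the subquotients are attached to each other, and~\eqref{eq: rational} discards all of them but the first. Our first result retains this information. For $V\in\PI$ let $\kk(V)$ be the spectrum whose $n$-th space consists of the finite configurations in $S^n$ labelled by pairwise orthogonal subspaces of $V$. This is Segal's model of connective $K$-theory $ku$~\cite{Se}, with the labels confined to $V$. The tensor product of labels makes $\kk$ a commutative algebra in $\Fun(\PI,\Sp)$, for Day convolution. Let $\kk_m$ be the part of $\kk$ where the labels have total dimension at most $m$, and write $y(V)=\Sigma^\infty_+\PI(V,-)$. The following is Theorem~\ref{thm: modules} in the text.

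\begin{thm}\label{thm: intro modules}
There is an equivalence of symmetric monoidal $\infty$-categories
\[
\NSp\simeq\Mod_{\kk}\bigl(\Fun(\PI,\Sp)\bigr)
\]
that takes $\Sigma^\infty_{\NC}M_l$ to the free module $\kk\otimes y(\CC^l)$. It induces equivalences, compatible as $m$ varies,
\[
\SSS^{k,l,m}\simeq\bigl(\kk_m\otimes y(\CC^l)\bigr)(\CC^k)\simeq\int^{V\in\PI}\PI(V\otimes\CC^l,\CC^k)_+\wedge\kk_m(V).
\]
\end{thm}

Passing to subquotients gives back~\eqref{eq: layers}. The first stage $\kk_1$ is the monoidal unit, so rationalizing gives back~\eqref{eq: rational}. The spectrum $\kk(V)$ is itself a homotopy colimit of wedges of spheres, indexed by the orthogonal decompositions of $V$ (Proposition~\ref{prop: decompositions}).

One might hope that the filtration splits, at least after a localization, so that~\eqref{eq: layers} would suffice. We show that this happens only for trivial reasons. Let $\delta_m\colon\SSS^{k,l}_m\to\Sigma\SSS^{k,l,m-1}$ be the attaching map.

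\begin{thm}[Theorem~\ref{thm: nonsplit}]\label{thm: intro nonsplit}
Let $2\le m\le k/l$ and let $E$ be any ring spectrum. The Bousfield localization $L_E\delta_m$ is null if and only if $E\wedge\SSS^{k,l}_m\simeq *$. In particular, for $m=p^j$ the map $\delta_m$ is $K(n)$-locally essential at $p$ exactly when $n\ge j$.
\end{thm}

Next we solve the extension problems in the first degree where $\SSS^{k,l}$ differs from $\colim_k\SSS^{k,l}\simeq ku$. We may leave aside $\SSS^{k,k}\simeq\Sigma^\infty PU(k)_+$, and also the case $k<l$, where $\SSS^{k,l}$ is trivial. Put
\[
r(m)=\max\{k-(l-1)m,\ m-1\},
\]
and let $r$ be the minimum of $r(q)$ over the prime powers $q>1$.

\begin{thm}[Theorem~\ref{thm: homotopy}]\label{thm: intro homotopy}
Suppose $l=1$ or $k>l$. The map $\SSS^{k,l}\to ku$ is an isomorphism on $\pi_i$ for $i\le 2r-2$, but not for $i=2r-1$.
\begin{enumerate}
\item If $l=1$, then $r=k$ and $\pi_{2k-1}\SSS^{k,1}\cong\ZZ/\bigl(k!\cdot\lcm(1,\ldots,k+1)\bigr)$.
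\item If $l>1$, then $\pi_{2r-1}\SSS^{k,l}$ is the sum of the groups $\ZZ/p$, over the one or two prime powers $p^j$ with $r(p^j)=r$.
\end{enumerate}
\end{thm}

Part (1) is an analogue of Bott's formula $\pi_{2k}U(k)\cong\ZZ/k!$. The orders are $2,12,72,1440,\ldots$. Each prime power $p^j\le k+1$ contributes a factor $p$ through a different stage of the filtration, and these factors assemble into one cyclic group.

\subsubsection*{Chromatic and rational picture}
After $E(n)$-localization at $p$, the ring $\kk$ in Theorem~\ref{thm: intro modules} can be replaced by $\kk_{p^n}$, and by no earlier stage (Corollary~\ref{cor: chromatic}). This extends~\eqref{eq: rational} from height zero to all heights.

At height zero we go further. The right side of~\eqref{eq: rational} still involves a topological category, and~\cite[Remark 1.9]{ABS2} asks for a direct algebraic model as a dg-category. Let $R_k=\QQ[c_2,\ldots,c_k]$ be the coefficient ring of the universal polynomial $z^k+c_2z^{k-2}+\cdots+c_k$, with $|c_i|=2i$. Let $R_{l,k}$ be the $R_k$-algebra obtained by adjoining a monic factor of degree $l$. Translating the variable to kill the second coefficient of this factor makes $R_{l,k}$ an $R_l$-algebra as well. Let $\cA$ be the category of sequences $(X_k)_{k\ge1}$ of torsion dg $R_k$-modules, equipped with unital and associative $R_k$-linear chain maps
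\[
\Hom^c_{R_l}(R_{l,k},X_l)\to X_k,\qquad l\le k.
\]
Here $\Hom^c$ denotes the homomorphisms that vanish in high degrees.

\begin{thm}[Theorem~\ref{thm: algebraic}]\label{thm: intro algebraic}
As a symmetric monoidal $\infty$-category, $\NSp_\QQ$ is equivalent to the localization of the dg-category $\cA$ at the quasi-isomorphisms.
\end{thm}

The tensor product of $\cA$ comes from the operation which takes polynomials with roots $x_i$ and $x'_j$ to the polynomial with roots $x_i+x_j'$.

\begin{rem}
The algebraic model is rational only. We also do not obtain a closed formula for all of the integral homology of $\SSS^{k,l}$.
\end{rem}

\subsubsection*{Comparison with previous work}
The presheaf description of $\NSp$ in~\cite{ABS1} was revisited with model categories by Blom~\cite{Bl}. The rank filtration of $ku$, which is the case $k=\infty$, was analyzed by Arone and Lesh~\cite{AL}. Its subquotients have been described equivariantly by Hausmann and Ostermayr~\cite{HO}, through commuting varieties by Gritschacher~\cite{Gr}, and simplicially by Arone, Belmont and Lesh~\cite{ABL}. Our results concern finite $k$ and the way the subquotients fit together.

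Theorem~\ref{thm: intro modules} uses the monadicity criterion of Mathew, Naumann and Noel~\cite{MNN}. The point to be checked is a projection formula. Theorem~\ref{thm: intro nonsplit} relies on work of Nakaoka, Welcher and Mitchell on symmetric powers of spheres~\cite{Na,Wel,Mi}. The proof of Theorem~\ref{thm: intro homotopy} borrows a suspension map from Weiss's calculus~\cite{Wei}. Greenlees and Shipley~\cite{GS} modelled free rational $G$-spectra by torsion $H^*(BG)$-modules, and Barnes~\cite{Ba} applied this to homogeneous functors in orthogonal calculus. Their model accounts for each $X_k$ separately. What is added in Theorem~\ref{thm: intro algebraic} is the maps between different $k$ and the tensor product.

\subsubsection*{Section by section outline of the paper}
In Section~\ref{section: ring} we collect what we need from~\cite{ABS1,ABS2} and define $\kk$. In Section~\ref{section: modules} we prove Theorem~\ref{thm: intro modules}. In Section~\ref{section: symmetric} we compare the rank filtration with the symmetric power filtration of $H\ZZ$. This is used in Sections~\ref{section: attaching} and~\ref{section: homotopy} to prove Theorems~\ref{thm: intro nonsplit} and~\ref{thm: intro homotopy}. In Section~\ref{section: divisors} we identify $\PI$ rationally with a category of polynomials, and in Section~\ref{section: algebraic} we deduce Theorem~\ref{thm: intro algebraic}.

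\section{The ring $\kk$ and its rank filtration}\label{section: ring}
In this section we fix notation and state the results of~\cite{ABS1,ABS2} that we use. Colimits, coends and Kan extensions of spaces or spectra are homotopical. We write $[t]=\{0,\ldots,t\}$, pointed at $0$.

The $\infty$-category $\NSp$ is stable and presentably symmetric monoidal. There is a symmetric monoidal functor
\[
e\colon\PI^{\op}\to\NSp,\qquad e(V)=\Sigma^\infty_{\NC}\End(V),
\]
whose values are compact generators (\cite{ABS1} and~\cite[Section 5.1]{ABS2}). For a finite pointed complex $X$, let $G_{W,V}(X)$ be the space of $*$-homomorphisms $\mathrm{C}_0(X,\End V)\to\End W$. The functor $\Sigma^\infty_{\NC}$ induces an equivalence
\[
\partial_1G_{W,V}:=\colim_n\Sigma^{-n}\Sigma^\infty G_{W,V}(S^n)\xrightarrow{\ \simeq\ }\Hom_{\NSp}(eW,eV)=:\SSS^{W,V},
\]
compatible with composition and tensor products~\cite{ABS1}. The rank of a homomorphism is the dimension of the subspace of $W$ on which it is nondegenerate, divided by $\dim V$. Let $G_{W,V,m}$ be the subfunctor of rank at most $m$, and let $\SSS^{W,V,m}=\partial_1G_{W,V,m}$. In indices we abbreviate $\CC^k$ to $k$, and $k=\infty$ stands for the colimit over $k$. Write $\LL_m=\SSS^{m,1}_m\simeq\Sigma^\infty\cL_m^\diamond$.

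\begin{prop}[\cite{ABS2}]\label{prop: facts}
\begin{enumerate}
\item\label{finite} The functor $G_{W,V,m}$ is the left Kan extension of its restriction to finite pointed sets, and
\[
G_{W,V,m}([t])\cong\bigvee_{0<m_1+\cdots+m_t\le m}\Bigl(\Inj(\CC^{m_1+\cdots+m_t}\otimes V,W)\big/\textstyle\prod_iU(m_i)\Bigr)_+.
\]
\item\label{infty} There is a rank-preserving equivalence $G_{\infty,l}\to G_{\infty,1}$, and $\SSS^{\infty,1}\simeq ku$. The first stage $\Sigma^\infty\CC P^\infty_+\to ku$ classifies the tautological line bundle.
\item\label{layer} There are equivalences $\SSS^{k,l}_m\simeq(\Inj(\CC^{lm},\CC^k)_+\wedge\LL_m)_{hU(m)}$, natural in $\CC^k$. These spectra are finite for $k<\infty$.
\item\label{type} We have $\LL_1\simeq\SSS$. For $m>1$, the spectrum $\LL_m$ is trivial unless $m=p^j$ is a prime power. In that case it is $p$-torsion, of chromatic type $j$.
\end{enumerate}
\end{prop}

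These are, in order, Theorem 5.7 and Proposition 4.5; Corollary 6.4 and Lemma 6.5; Theorem 8.8 and its proof; and Proposition 9.1 of~\cite{ABS2}.

Let $\cP=\Fun(\PI,\Sp)$, with Day convolution. The functor $e$ extends to a symmetric monoidal left adjoint
\[
e_!\colon\cP\rightleftarrows\NSp\ {:}\,e^*,\qquad e_!y(V)=eV,\qquad (e^*X)(W)=\Hom_{\NSp}(eW,X).
\]

\begin{define}
Let $\kk$ be the commutative algebra $e^*(\mathbf 1)=\SSS^{-,\CC}$ in $\cP$, and let $\kk_m=\SSS^{-,\CC,m}$.
\end{define}

By the spectral theorem, a homomorphism $\mathrm{C}_0(X)\to\End V$ is a configuration in $X$ labelled by orthogonal subspaces of $V$. Tensoring homomorphisms tensors the labels. So this is the ring described in the introduction.

Let $\Epi$ be the category of nonempty finite sets and surjections. Let $D_V(A)$ be the space of orthogonal decompositions of $V$ into nonzero subspaces indexed by $A$. It is covariant in $A\in\Epi$, while the product $\SSS^{\times A}$ is contravariant, by diagonal maps.

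\begin{prop}\label{prop: decompositions}
There is an equivalence $\kk(V)\simeq\int^{A\in\Epi}D_V(A)_+\wedge\SSS^{\times A}$.
\end{prop}
\begin{proof}
Label the basepoint by the orthogonal complement of the other labels. This identifies $G_{V,\CC}([t])$ with $\coprod_BD_V(B)$, where $B$ runs over the nonempty subsets of $[t]$. Since $[t]^{\times A}=\coprod_B\Epi(A,B)$, this space is $\int^AD_V(A)\times[t]^{\times A}$. Dividing by the case $t=0$, which is a point, we get
\[
G_{V,\CC}(X)\simeq\int^AD_V(A)_+\wedge X^{\times A},
\]
naturally in the finite pointed set $X$. Both sides are left Kan extended from finite pointed sets, so the formula holds for all finite complexes. Now apply $\partial_1$.
\end{proof}

\section{$\NSp$ is a category of modules}\label{section: modules}
In this section we prove the projection formula for the adjunction $(e_!,e^*)$ and deduce the integral model.

Let $\tau_V\colon\PI\to\PI$ be the functor $-\otimes V$. Left Kan extension along it is the functor $(\tau_V)_!=-\otimes y(V)$. Tensoring a homomorphism with the identity of $\End V$ defines a rank-preserving map $G_{W,\CC}\to G_{W\otimes V,V}$, natural in $W$. By stabilization and adjunction we obtain maps, compatible as $m$ varies,
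\begin{equation}\label{eq: projection}
\kk_m\otimes y(V)\to\SSS^{-,V,m}.
\end{equation}

\begin{lem}\label{lem: free}
The map~\eqref{eq: projection} is an equivalence for all $V$ and all $m\le\infty$.
\end{lem}
\begin{proof}
Since $(\tau_V)_!$ preserves colimits, it suffices to show that
\[
(\tau_V)_!\,\Sigma^\infty G_{-,\CC,m}(X)\to\Sigma^\infty G_{-,V,m}(X)
\]
is an equivalence for each finite complex $X$. By Proposition~\ref{prop: facts}\eqref{finite} we may assume that $X=[t]$, and treat one wedge summand at a time.

Fix $(m_1,\ldots,m_t)$ with sum $n>0$, and let $H=(\prod_iU(m_i))/U(1)\subseteq PU(n)$. The corresponding summand of $G_{W,V}([t])$ is $(\PI(\CC^n\otimes V,W)/H)_+$. The compact group $H$ acts freely on the manifold $\PI(\CC^n\otimes V,W)$, because $g\otimes1$ is a scalar only if $g$ is. Hence, as a functor of $W$, the suspension spectrum of the summand is $y(\CC^n\otimes V)_{hH}$. Our map is obtained by taking homotopy $H$-orbits of the canonical map $(\tau_V)_!y(\CC^n)\to y(\CC^n\otimes V)$, which is an equivalence.
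\end{proof}

\begin{lem}\label{lem: projection}
For $X\in\NSp$ and $Y\in\cP$, the projection map $e^*X\otimes Y\to e^*(X\otimes e_!Y)$ is an equivalence.
\end{lem}
\begin{proof}
The objects $eW$ are compact, so $e^*$ preserves colimits. Hence both sides preserve colimits in each variable. For $Y=y(V)$ the projection map is adjoint to the map
\[
\Hom(eW,X)\to\Hom(eW\otimes eV,X\otimes eV)
\]
given by tensoring with $eV$. So for $X=\mathbf 1$ it is~\eqref{eq: projection} with $m=\infty$. This proves the lemma for $X=\mathbf 1$ and all $Y$. For $X=e_!Y'$, consider
\[
\kk\otimes Y'\otimes Y\to e^*e_!Y'\otimes Y\to e^*e_!(Y'\otimes Y).
\]
The first map and the composite are equivalences, hence so is the second map. The objects $e_!Y'$ generate $\NSp$, so we are done.
\end{proof}

\begin{thm}\label{thm: modules}
The functor $e^*$ lifts to a symmetric monoidal equivalence $\NSp\simeq\Mod_\kk(\cP)$. It takes $eV$ to $\kk\otimes y(V)$, and identifies the rank filtration of $\SSS^{-,V}$ with the filtration by the objects $\kk_m\otimes y(V)$.
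\end{thm}
\begin{proof}
We use~\cite[Proposition 5.29]{MNN}. It concerns a symmetric monoidal left adjoint between stable presentably symmetric monoidal $\infty$-categories. If the right adjoint is conservative, preserves colimits and satisfies the projection formula, then it identifies its source, as a symmetric monoidal $\infty$-category, with the modules over the image of the unit. The left adjoint becomes the free module functor.

The first two hypotheses hold because the objects $eW$ are compact generators. The third is Lemma~\ref{lem: projection}. The statement about filtrations is Lemma~\ref{lem: free}.
\end{proof}

The coend in Theorem~\ref{thm: intro modules} is the pointwise formula for $(\tau_{\CC^l})_!\kk_m$.

Now fix a prime $p$, and let $L_n$ be $E(n)$-localization. It is smashing, and we write $L_n\NSp$ for the $L_n\SSS$-modules in $\NSp$.

\begin{cor}\label{cor: chromatic}
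There is a symmetric monoidal equivalence
\[
L_n\NSp\simeq\Mod_{L_n\kk}\bigl(\Fun(\PI,L_n\Sp)\bigr).
\]
For $m\ge1$, the map $L_n\kk_m\to L_n\kk$ is an equivalence if and only if $m\ge p^n$.
\end{cor}
\begin{proof}
For the first statement take $L_n\SSS$-modules in Theorem~\ref{thm: modules}. By Proposition~\ref{prop: facts}\eqref{layer} and~\eqref{type}, the subquotients of rank greater than $p^n$ are $E(n)$-acyclic. If $m<p^n$, let $q$ be the least power of $p$ exceeding $m$. Then $(\kk/\kk_m)(\CC^q)$ is $p$-locally $\LL_q$. It has type at most $n$, so it is not $E(n)$-acyclic.
\end{proof}

\section{Connection with symmetric powers of spheres}\label{section: symmetric}
In this section we find the bottom homology group of each subquotient, and its behaviour in $BP$-homology.

Let $\SP^m$ be the $m$-th symmetric power of the sphere spectrum, so that $\SP^\infty\simeq H\ZZ$. Put $Z_m=\SP^m/\SP^{m-1}$. The spectrum $\SP^m$ is the stabilization of the functor that takes $[t]$ to the set of tuples $(m_1,\ldots,m_t)$ with sum at most $m$. Collapsing each summand in Proposition~\ref{prop: facts}\eqref{finite} to its index therefore gives compatible maps
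\[
\SSS^{k,l,m}\to\SP^m,\qquad\SSS^{k,l}_m\to Z_m.
\]

We need two classical theorems; see also~\cite{MP}. At $p=2$, read $P^s=Sq^{2s}$ and $\beta=Sq^1$. Let $m>1$. Nakaoka~\cite{Na} proved that $H^*(Z_m;\FF_p)$ vanishes unless $m=p^j$. In that case it is the subquotient of $H^*(H\ZZ;\FF_p)$ with basis
\[
\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_j}P^{s_j},\qquad \epsilon_i\in\{0,1\},\quad s_i\ge ps_{i+1}+\epsilon_{i+1},\quad s_j\ge1.
\]
So its Poincar\'e series is
\begin{equation}\label{eq: poincare}
x^{2p^j-2}\,\prod_{i=0}^{j-1}\bigl(1+x^{2p^i-1}\bigr)\Big/\prod_{i=1}^{j}\bigl(1-x^{2p^i-2}\bigr).
\end{equation}
Welcher~\cite{Wel} proved that it is free over the exterior algebra on the Milnor primitives $Q_0,\ldots,Q_{j-1}$.

The spectrum $Z_{p^j}$ has finite type, and the Bockstein is nonzero on its lowest cohomology class. So its first nonzero integral homology group is $\ZZ/p$, in degree $2p^j-2$. The connectivity statement in the next lemma is known for $k=\infty$~\cite{AL}.

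\begin{lem}\label{lem: bottom}
Let $q=p^j>1$ and $ql\le k\le\infty$. The first nonzero homology group of $\SSS^{k,l}_q$ is $H_{2q-2}\cong\ZZ/p$, and it maps isomorphically to $H_{2q-2}Z_q$. In particular this applies to $\LL_q$.
\end{lem}
\begin{proof}
The group $U(q)$ and the space $\Inj(\CC^{lq},\CC^k)$ are connected. By Proposition~\ref{prop: facts}\eqref{layer}, the maps $\LL_q\to\SSS^{k,l}_q\to\SSS^{\infty,l}_q$ therefore identify the first nonzero homology groups. So we may assume that $k=\infty$ and $l=1$.

Let $G=G_{\infty,1,q}/G_{\infty,1,q-1}$. The Postnikov filtration of the functor $[t]\mapsto H\ZZ\wedge G([t])$ gives a first quadrant spectral sequence
\[
E^2_{s,u}=\pi_s\,\partial_1(\widetilde H_uG)\Longrightarrow H_{s+u}\SSS^{\infty,1}_q.
\]
Here a functor to abelian groups is stabilized by evaluating it on simplicial spheres. The row $u=0$ is $H_*Z_q$, and the edge homomorphism is the map in question. It suffices to show that the rows with $0<u<2q$ vanish.

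The ring $H_*(\coprod_nBU(n))$ is polynomial on classes $b_i\in H_{2i}BU(1)$, $i\ge0$. Hence, naturally in $[t]$,
\[
\widetilde H_uG([t])\cong\bigoplus\ \bigotimes_i\operatorname{Sym}^{n_i}(\ZZ^t),
\]
where the sum is over the sequences with $\sum n_i=q$ and $\sum 2in_i=u$. If $0<u<2q$, then at least two of the $n_i$ are positive. On a simplicial $n$-sphere each such factor is degreewise free and $(n-1)$-connected. So the tensor product is $(2n-1)$-connected, and its stabilization is zero.
\end{proof}

The next argument is the one behind Mitchell's proof of the Conner--Floyd conjecture~\cite{Mi}. Let $E_n$ be Morava $E$-theory of height $n$ at $p$.

\begin{lem}\label{lem: BP}
Let $q=p^j>1$ and $j\le n<\infty$. Then $(E_n)_*\SP^q$ is torsion free, and a generator $b$ of $\pi_{2q-2}Z_q\cong\ZZ/p$ has nonzero image in $(E_n)_*Z_q$.
\end{lem}
\begin{proof}
Let $M=H^*(Z_q;\FF_p)$ and $\overline M=M/(Q_0,\ldots,Q_{j-1})M$. Since $|Q_i|=2p^i-1$, Welcher's theorem and~\eqref{eq: poincare} show that $\overline M$ is concentrated in even degrees. In particular the remaining $Q_i$ act trivially on it. By change of rings, the Adams spectral sequence for $BP_*Z_q$ has $E_2$-term
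\[
\operatorname{Ext}_{\Lambda(Q_0,Q_1,\ldots)}(M,\FF_p)\cong\overline M^{\,*}\otimes\FF_p[v_j,v_{j+1},\ldots],
\]
with $\overline M^{\,*}$ in filtration zero. It lies in even stems, so it collapses. It converges because the groups $BP_iZ_q$ are finite $p$-groups. Thus $BP_*Z_q$ is even.

In positive filtration the $E_2$-term vanishes below the degree of $v_jb$. Hence $I_j=(p,v_1,\ldots,v_{j-1})$ annihilates $b$. The ring $\FF_p[v_j,v_{j+1},\ldots]$ acts freely on the class detecting $b$, so the annihilator is exactly $I_j$. As $b$ is spherical, it generates a subcomodule of $BP_*Z_q$ isomorphic to a shift of $BP_*/I_j$.

We have shown that $BP_*Z_m$ is even for all $m$. Therefore $BP_*\SP^q$ injects into $BP_*H\ZZ\cong H_*BP$, on which $p$ acts injectively. Finally, $(E_n)_*X\cong(E_n)_*\otimes_{BP_*}BP_*X$, and this tensor product is exact on comodules~\cite{La}. So $p$ acts injectively on $(E_n)_*\SP^q$, and $b$ generates a copy of $(E_n)_*/I_j\ne0$ in $(E_n)_*Z_q$.
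\end{proof}

\section{Attaching maps of the rank filtration}\label{section: attaching}
In this section we decide when the attaching map $\delta_m\colon\SSS^{k,l}_m\to\Sigma\SSS^{k,l,m-1}$ vanishes after localization. The idea is that a splitting would lift a torsion class to a torsion-free group. We set $K(\infty)=H\FF_p$.

\begin{prop}\label{prop: Kn}
Let $1<q=p^j\le k/l$. Then $L_{K(n)}\delta_q$ is essential for $j\le n\le\infty$.
\end{prop}
\begin{proof}
Let $n$ be finite and suppose that $L_{K(n)}\delta_q$ is null. The source and target of $\delta_q$ are finite spectra, so their smash products with $E_n$ are $K(n)$-local. Hence $E_n\wedge\delta_q$ is null, and the top map in the square
\[
\begin{array}{ccc}
(E_n)_*\SSS^{k,l,q}&\to&(E_n)_*\SSS^{k,l}_q\\
\downarrow&&\downarrow\\
(E_n)_*\SP^q&\to&(E_n)_*Z_q
\end{array}
\]
has an additive section. By Lemma~\ref{lem: bottom} and the Hurewicz theorem, $b$ lifts to an element of order $p$ in $\pi_{2q-2}\SSS^{k,l}_q$. Apply the section to its Hurewicz image. The result is killed by $p$, so it maps to zero in $(E_n)_*\SP^q$ by Lemma~\ref{lem: BP}. Then $b$ maps to zero in $(E_n)_*Z_q$, contradicting the same lemma.

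On finite spectra $L_{K(\infty)}$ is $p$-completion, and the completion map is a $K(j)$-equivalence. So the case $n=\infty$ follows from the case $n=j$.
\end{proof}

\begin{thm}\label{thm: nonsplit}
Let $2\le m\le k/l$ and let $E$ be a ring spectrum. Then $L_E\delta_m$ is null if and only if $E\wedge\SSS^{k,l}_m\simeq*$. For $m=p^j$ and $E=K(n)$ at $p$, this happens if and only if $n<j$.
\end{thm}
\begin{proof}
Write $X=\SSS^{k,l}_m$. If $E\wedge X$ is trivial, then the source of $L_E\delta_m$ is trivial. By Proposition~\ref{prop: facts} we may assume that $m=p^j$, and then $X$ is $K(n)$-acyclic for $n<j$. Together with Proposition~\ref{prop: Kn}, this proves the second statement.

Suppose that $E\wedge X$ is nontrivial. It is a module over the $p$-local ring spectrum $E\wedge X\wedge DX$, so this ring spectrum is nontrivial. By the nilpotence theorem~\cite[Theorem 3]{HS}, a nontrivial $p$-local ring spectrum has nonzero $K(n)$-homology for some $0\le n\le\infty$. For this $n$ we have $K(n)_*X\ne0$, so $n\ge j$. We also have $K(n)_*E\ne0$, so by the K\"unneth formula every $E$-equivalence is a $K(n)$-equivalence. If $L_E\delta_m$ were null, then $L_{K(n)}\delta_m$ would be null too, contradicting Proposition~\ref{prop: Kn}.
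\end{proof}

\section{Some homotopy groups of $\SSS^{k,l}$}\label{section: homotopy}
In this section we calculate the first homology group of the cofiber $C^{k,l}$ of $\SSS^{k,l}\to\SSS^{\infty,l}\simeq ku$, and deduce Theorem~\ref{thm: intro homotopy}. The cofiber inherits an exhaustive rank filtration, with subquotients $C^{k,l}_m$.

\begin{lem}\label{lem: cofiber}
The spectrum $C^{k,l}_m$ is trivial unless $m=1$ or $m=p^j$. In these cases its first nonzero homology group lies in degree $2r(m)$, and is $\ZZ$ or $\ZZ/p$ respectively.
\end{lem}
\begin{proof}
By Proposition~\ref{prop: facts}\eqref{layer},
\[
C^{k,l}_m\simeq\bigl(\Inj(\CC^{lm},\CC^k)^\diamond\wedge\LL_m\bigr)_{hU(m)},
\]
where $\emptyset^\diamond=S^0$. The first nonzero reduced homology group of $\Inj(\CC^{lm},\CC^k)^\diamond$ is $\ZZ$, in degree $2\max\{k-lm+1,0\}$. Now use Lemma~\ref{lem: bottom}, the K\"unneth theorem and the connectedness of $U(m)$.
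\end{proof}

Suppose that $l=1$. Then $r(m)=k$ for $m\le k+1$, and $r(m)>k$ otherwise. So $C^{k,1}$ is $(2k-1)$-connected, and every prime power up to $k+1$ can contribute to the group
\[
\Lambda_k=H_{2k}C^{k,1}\cong\pi_{2k}C^{k,1}.
\]
Let $\beta_k\in\Lambda_k$ be the image of $[\CC P^k]$ under $\Sigma^\infty\CC P^\infty_+\to ku\to C^{k,1}$. Since $C_1^{k,1}\to C^{k,1}$ is a rational equivalence, there is a unique homomorphism $\nu_k\colon\Lambda_k\to\QQ$ with $\nu_k(\beta_k)=1$. The group $H_{2k}(ku;\QQ)$ is one-dimensional, and the Chern character class $\ch_k$ takes the value $1/k!$ on $[\CC P^k]$, suitably oriented. Therefore
\begin{equation}\label{eq: ch}
\text{the composite }H_{2k}(ku)\to\Lambda_k\xrightarrow{\nu_k}\QQ\text{ is evaluation of }k!\,\ch_k.
\end{equation}

The next lemma uses the structure map of the first derivative of $\kk$, in the sense of~\cite{Wei}.

\begin{lem}\label{lem: suspension}
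There is a homomorphism $\Lambda_k\to\Lambda_{k+1}$ taking $\beta_k$ to $\pm\beta_{k+1}$. Consequently $\nu_k(\Lambda_k)\subseteq\nu_{k+1}(\Lambda_{k+1})$.
\end{lem}
\begin{proof}
Let $B_k=\SSS^{k+1,1}/\SSS^{k,1}$. The cofiber of $B_k\to C^{k,1}$ is $C^{k+1,1}$, which is $(2k+1)$-connected. So $H_{2k}B_k\cong\Lambda_k$, and $\beta_k$ is carried by the rank one part $\CC P^k/\CC P^{k-1}$.

For $z$ in the unit disc $D\subset\CC$, consider the isometry
\[
\CC^k\oplus\CC\to\CC^k\oplus\CC^2,\qquad(v,w)\mapsto\bigl(v,\ zw,\ \sqrt{1-|z|^2}\,w\bigr).
\]
These isometries define a map $D_+\wedge G_{k+1,1}\to G_{k+2,1}$. It sends both $D_+\wedge G_{k,1}$ and $\partial D_+\wedge G_{k+1,1}$ into $G_{k+1,1}$. The inclusions involved are cofibrations on finite sets, so we obtain a map $S^2\wedge B_k\to B_{k+1}$. In rank one it is the map
\[
D/\partial D\wedge\CC P^k/\CC P^{k-1}\to\CC P^{k+1}/\CC P^k
\]
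given on the open cells by $(z,v)\mapsto(v,z)/\sqrt{1-|z|^2}$. This is a homeomorphism.
\end{proof}

\begin{prop}\label{prop: lattice}
Let $N=\lcm(1,\ldots,k+1)$. Then $\nu_k$ is an isomorphism from $\Lambda_k$ onto $\frac1N\ZZ$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem: cofiber}, the order of $\Lambda_k/\ZZ\beta_k$ is at most the product of the primes $p$ over all prime powers $p^j\le k+1$. This product is $N$.

For the opposite bound, consider the complex orientation $\Sigma^{-2}\Sigma^\infty\CC P^\infty\to ku$. Its Chern character is $\exp(x)-1$, where $x$ generates $H^2(\CC P^\infty)$. So $\ch_i$ takes the value $1/(i+1)!$ on the image of $[\CC P^{i+1}]$. By~\eqref{eq: ch}, $\nu_i(\Lambda_i)$ contains $1/(i+1)$. By Lemma~\ref{lem: suspension}, $\nu_k(\Lambda_k)$ contains $1/2,\ldots,1/(k+1)$, and hence $1/N$.

Thus $\Lambda_k/\ZZ\beta_k\to\nu_k(\Lambda_k)/\ZZ$ maps a group of order at most $N$ onto a group of order at least $N$. It is an isomorphism of groups of order $N$, and the proposition follows.
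\end{proof}

\begin{thm}\label{thm: homotopy}
Suppose $l=1$ or $k>l$. Then $\pi_i\SSS^{k,l}\to\pi_iku$ is an isomorphism for $i\le2r-2$, and
\[
\pi_{2r-1}\SSS^{k,l}\cong
\begin{cases}
\ZZ/\bigl(k!\cdot\lcm(1,\ldots,k+1)\bigr)&l=1,\\[2pt]
\bigoplus_{r(p^j)=r}\ZZ/p&l>1.
\end{cases}
\]
\end{thm}
\begin{proof}
We have $r(1)\ge r(2)$, with strict inequality if $k>l>1$. So $C^{k,l}$ is $(2r-1)$-connected by Lemma~\ref{lem: cofiber}. This proves the first statement. Let $u$ be the Bott class. Since $\pi_{2r-1}ku=0$, the group $\pi_{2r-1}\SSS^{k,l}$ is the quotient of $H_{2r}C^{k,l}$ by the Hurewicz image of $u^r$.

If $l=1$, then $r=k$ and $\nu_k(u^k)=\pm k!$ by~\eqref{eq: ch}. Proposition~\ref{prop: lattice} gives the result.

Let $l>1$. The function $r(m)$ is the maximum of a strictly decreasing and a strictly increasing function. So its minimum over the prime powers is attained at one prime power or at two consecutive ones. By Bertrand's postulate, consecutive prime powers are powers of different primes. Hence, after localizing at any prime, at most one $C^{k,l}_m$ has homology in degree $2r$, and all the others are $(2r+1)$-connected. It follows that $H_{2r}C^{k,l}\cong\bigoplus_{r(p^j)=r}\ZZ/p$.

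For each of these primes $r\ge p^j-1\ge p-1$. The class $u^{p-1}$ vanishes in $H_*(ku;\FF_p)$, because over this ring the formal group law of $ku$, whose $p$-series is $u^{p-1}x^p$, is isomorphic to the additive one. So the Hurewicz image of $u^r$ is divisible by each of these primes, and it vanishes in $H_{2r}C^{k,l}$.
\end{proof}

\begin{cor}
Let $k\ge l$. Then $\SSS^{k,l}$ is $p$-locally a suspension spectrum if and only if $k<pl$. In particular, at no prime is there an equivalence $\NSp_{(p)}\simeq\Fun(\cC,\Sp_{(p)})$ taking the matrix algebras to representable functors.
\end{cor}
\begin{proof}
If $k<pl$, then $\SSS^{k,l}$ is $p$-locally its first stage. Let $k\ge pl$, and let $\iota$ generate $H^0(H\ZZ;\FF_p)$. The class $P^1\iota$ is nonzero on $ku$, as one sees on $\Sigma^{-2}\Sigma^\infty\CC P^\infty$. It stays nonzero on $\SSS^{p,1}$, since $C^{p,1}$ is $(2p-1)$-connected. The map $\SSS^{p,1}\to H\ZZ$ factors through $\SSS^{pl,l}\to\SSS^{k,l}$, by tensoring with $M_l$. So $P^1$ is nonzero on $H^0(\SSS^{k,l};\FF_p)$, which cannot happen for a space.
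\end{proof}

\section{Connection with the category of divisors}\label{section: divisors}
In this section we show that $\PI$, with its tensor product, is rationally a category of polynomials. From now on dg algebras and modules are rational and cohomologically graded, and dg algebras are commutative.

\begin{define}
A \emph{divisor} of degree $k$ over a dg algebra $\Omega$ is a polynomial $z^k+c_1z^{k-1}+\cdots+c_k$, where $c_i\in\Omega$ is a cocycle of degree $2i$. It is \emph{centered} if $c_1=0$. The objects of the category $\Div(\Omega)$ are the centered divisors of positive degree. A morphism $f\to g$ is a $2$-cocycle $a$ such that $f(z+a)$ divides $g(z)$. Composition is addition. In terms of formal roots, set
\[
\textstyle\prod_i(z+x_i)\otimes\prod_j(z+x'_j)=\prod_{i,j}(z+x_i+x'_j),
\]
and on morphisms set $a\otimes a'=a+a'$. This makes $\Div(\Omega)$ a strictly commutative monoidal category, with unit $z$.
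\end{define}

A chain $f_0\to\cdots\to f_s$ of degrees $k_0\le\cdots\le k_s$ is the same as a factorization $f_s=h_0\cdots h_s$ into divisors of degrees $k_0,k_1-k_0,\ldots$. One recovers $f_i$ as the centered translate of $h_0\cdots h_i$. So such chains are represented by the polynomial ring
\begin{equation}\label{eq: R}
R_{k_0,\ldots,k_s}=\Bigl(\QQ[x_1,\ldots,x_{k_s}]\big/\textstyle\sum x_i\Bigr)^{\Sigma_{k_0}\times\Sigma_{k_1-k_0}\times\cdots\times\Sigma_{k_s-k_{s-1}}},\qquad|x_i|=2,
\end{equation}
with zero differential. This includes the rings $R_k$ and $R_{l,k}$ of the introduction. A morphism out of $f$ is determined by the divisor $g(z)/f(z+a)$, which is arbitrary. Thus $R_{l,k}$ is polynomial over $R_l$ on $k-l$ generators.

Let $\Omega_n$ be the dg algebra of polynomial forms on the $n$-simplex. Let $S$ be a polynomial ring on finitely many generators of positive even degree, and let $|S|$ be the simplicial set of dg algebra maps $S\to\Omega_\bullet$. We use the following standard facts~\cite{BG}. The space $|S|$ is the derived space of algebra maps $S\to\QQ$. It is simply connected, with one vertex, and the tautological forms give an isomorphism $S\cong H^*(|S|;\QQ)$. Polynomial extensions induce Kan fibrations.

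\begin{define}
Let $\DD$ be the symmetric monoidal $\infty$-category $\colim_{n\in\Delta^{\op}}\Div(\Omega_n)$.
\end{define}

\begin{lem}\label{lem: nerve}
The space of functors $\Delta^s\to\DD$ is $\coprod_{k_0\le\cdots\le k_s}|R_{k_0,\ldots,k_s}|$.
\end{lem}
\begin{proof}
These spaces form the colimit, in simplicial spaces, of the nerves of the categories $\Div(\Omega_n)$. The functor taking a simplicial space to its associated $\infty$-category preserves colimits. So it suffices to check that we have a complete Segal space. The Segal condition holds strictly, and the pullbacks in it are homotopy pullbacks because $|R_{l,k}|\to|R_l|$ is a fibration. Invertible morphisms preserve the degree and $R_{k,k}=R_k$, which gives completeness.
\end{proof}

\begin{prop}\label{prop: formality}
There is a symmetric monoidal functor $\PI\to\DD$, taking $\CC^k$ to $z^k$, that induces a symmetric monoidal equivalence $\Fun(\PI,\Sp_\QQ)\simeq\Fun(\DD,\Sp_\QQ)$.
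\end{prop}
\begin{proof}
A symmetric monoidal $\infty$-category $\cC$ is encoded fully faithfully by the diagram of spaces
\[
\Nv\cC\colon\Delta^{\op}\times\Fin\to\cS,\qquad(s,[t])\mapsto\Map(\Delta^s,\cC^t).
\]
We will show that the rational cochains on the components of $\Nv\PI$ are formal as a diagram. To do so we reduce to tori, where formality is canonical.

Let $\FI$ be the category of nonempty finite sets and injections, with the cartesian product of sets. Let $\cJ$ have the same objects, with $\cJ(A,B)\subseteq\PI(\CC^A,\CC^B)$ the space of embeddings that take coordinate lines to coordinate lines. There are symmetric monoidal functors $\cJ\to\PI$ and $\FI\to\cJ\to\FI$, and the last composite is the identity.

For each of $\FI$, $\cJ$, $\PI$ and $\DD$, the diagram $\pi_0\Nv\cC$ is the same. Its elements are the $t$-tuples of chains $k_0\le\cdots\le k_s$. Let $I$ be its category of elements. By taking components, we regard the four diagrams as functors on $I$, with values
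\[
B\Gamma_i,\qquad BH_i,\qquad BG_i,\qquad|R_i|.
\]
Here $R_i$ is a tensor product of $t$ rings~\eqref{eq: R}, and the groups are the automorphism groups of tuples of chains. Thus $G_i$ is a product of $t$ groups of the form $(U(k_0)\times U(k_1-k_0)\times\cdots)/U(1)$, the subgroup $H_i$ is the normalizer of the diagonal torus, and $\Gamma_i$ is the Weyl group. In particular $C^*(BG_i)\to C^*(BH_i)$ is an equivalence, where $C^*$ is the $E_\infty$-algebra of rational cochains.

Let $\widetilde I\to I$ be the left fibration with fibers $B\Gamma_i$. An object $w$ of $\widetilde I$ is a tuple of chains $A_0\subseteq\cdots\subseteq A_s$ in $\FI$. The natural retraction $B\Gamma_i\to BH_i\to B\Gamma_i$ is classified by a functor $w\mapsto B\TT_w$ from $\widetilde I$ to \emph{pointed} spaces, where $\TT_w$ is the product of the tori $U(1)^{A_s}/U(1)$. The reduced cohomology of $B\TT_w$ begins in degree $2$, so truncation gives a natural map $H^2(B\TT_w)[-2]\to\widetilde C^*(B\TT_w)$. Extending it to the free $E_\infty$-algebra gives an equivalence $H^*(B\TT_w)\simeq C^*(B\TT_w)$, natural in $w$. The groups $\Gamma_i$ are finite, so we get equivalences, natural in $i$,
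\[
C^*(BG_i)\simeq C^*(BH_i)\simeq\lim_{w\in B\Gamma_i}C^*(B\TT_w)\simeq\lim_{w\in B\Gamma_i}H^*(B\TT_w)\simeq H^*(B\TT_w)^{\Gamma_i}.
\]

Next we identify this diagram of graded rings. The cohomology of $B(U(1)^A/U(1))$ is the subring of $\QQ[x_\alpha\mid\alpha\in A]$ generated by the differences of the variables. To a chain $A_0\subseteq\cdots\subseteq A_s$ assign the chain of centered divisors
\[
f_j=\prod_{\alpha\in A_j}(z+x_\alpha-\mu_j),\qquad\mu_j=\frac1{|A_j|}\sum_{\alpha\in A_j}x_\alpha,
\]
with morphisms $\mu_j-\mu_{j+1}$. This respects faces, degeneracies and bijections. It also respects products, since the tensor product pulls $x_{(\alpha,\alpha')}$ back to $x_\alpha+x_{\alpha'}$. So it is classified by a natural map $R_i\to H^*(B\TT_w)^{\Gamma_i}$, which is an isomorphism by~\eqref{eq: R}.

We now have an equivalence $R_i\simeq C^*(BG_i)$ of diagrams of $E_\infty$-algebras. Its adjoint is a natural map $BG_i\to|R_i|$, and this is a symmetric monoidal functor $\PI\to\DD$. Each map $BG_i\to|R_i|$ is a rational equivalence of simply connected spaces. The mapping spaces of the two categories are the fibers of $BG_{l,k}\to BG_l\times BG_k$ and $|R_{l,k}|\to|R_l|\times|R_k|$. By the Eilenberg--Moore theorem, the functor is a rational homology equivalence on mapping spaces. It is also essentially surjective. Hence left Kan extension along it, which is symmetric monoidal, is an equivalence on diagrams of rational spectra.
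\end{proof}

\section{An algebraic model for $\NSp_\QQ$}\label{section: algebraic}
In this section we identify diagrams on $\DD$ with dg objects. We first treat a single space $|S|$, where the result is a form of the Koszul duality of~\cite{GS}. We need an explicit version in order to glue. We write $y(x)$ for the rationalized representable functor at an object $x$, and $(-)_\infty$ for localization at the quasi-isomorphisms.

Let $S$ be a polynomial ring as above. A dg $S$-module is \emph{torsion} if each element is killed by all elements of $S$ of high enough degree. The category $\cT(S)$ of these has a combinatorial stable model structure, whose cofibrations are the monomorphisms and whose weak equivalences are the quasi-isomorphisms~\cite{GS}. The forgetful functor to complexes is left Quillen. Its right adjoint is $S^\vee\otimes-$, where $S^\vee$ is the graded dual.

A simplex $\sigma\colon S\to\Omega_n$ of $|S|$ makes $\Omega_n$ into an $S$-module $\Omega_\sigma$, which is torsion since $\Omega_n$ is bounded. Simplicial operators induce quasi-isomorphisms between these modules. So $\sigma\mapsto\Omega_\sigma$ defines a functor $|S|\to\cT(S)_\infty$, and hence a colimit-preserving functor
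\[
\Psi_S\colon\Fun(|S|,\Sp_\QQ)\to\cT(S)_\infty,\qquad y(\sigma)\mapsto\Omega_\sigma.
\]
For the vertex $v$ we have $\Psi_Sy(v)=\QQ$. The constant functor $\underline\QQ$ is $\colim_\sigma y(\sigma)$. Consider the $S$-linear maps
\begin{equation}\label{eq: cocone}
\Omega_\sigma\to\Hom^c_\QQ(S,\Omega_n)=S^\vee\otimes\Omega_n\xleftarrow{\ \simeq\ }S^\vee,\qquad\omega\mapsto(s\mapsto\sigma(s)\omega).
\end{equation}
They are natural in $\sigma$, so they define a map $\varepsilon_S\colon\Psi_S\underline\QQ\to S^\vee$.

\begin{lem}\label{lem: koszul}
\begin{enumerate}
\item The module $\QQ$ is a compact generator of $\cT(S)_\infty$.
\item The map $\varepsilon_S$ is an equivalence.
\item Let $X\in\Fun(|S|,\Sp_\QQ)$, with $\pi_*X(v)$ finite-dimensional. Then $\Hom(y(v),X)\to\Hom(\QQ,\Psi_SX)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The socle filtration of a torsion module $N$ is exhaustive, and $S$ acts on its subquotients through $\QQ$. So $\QQ$ generates. The Koszul resolution of $S$ as a bimodule is finite, and splits as a complex of one-sided modules. Applying $\Hom^c_S(-,N)$ to it gives a natural finite resolution of $N$ by finite sums of shifts of the cofree module $S^\vee\otimes N$. The derived maps from $\QQ$ to $S^\vee\otimes N$ form the underlying complex of $N$. This commutes with sums, so $\QQ$ is compact.

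(2) On underlying complexes, $\sigma\mapsto\Omega_\sigma$ is equivalent to the constant functor $\QQ$. So the homology of $\Psi_S\underline\QQ$ is $H_*(|S|;\QQ)$. An element $s\in S$ acts by multiplication with the closed form $\sigma\mapsto\sigma(s)$, that is, by cap product with its class. Hence this homology is isomorphic to $S^\vee$ as an $S$-module, and its socle is the part of degree zero. Restricting to the vertex shows that $\varepsilon_S$ is an isomorphism in degree zero. So it is injective on homology, and it is bijective by counting dimensions.

(3) For $X=\underline\QQ$ both sides are $\QQ$, by (2). The generator $y(v)\to\underline\QQ$ goes to the inclusion $\QQ\to S^\vee$, so the claim holds in this case. Since $|S|$ is simply connected, the Postnikov tower builds a general $X$ from finitely many shifts of $\underline\QQ$.
\end{proof}

We now define the model. Let $\cT=\prod_{k\ge1}\cT(R_k)$. It is symmetric monoidal, with $(X\boxtimes X')_n=\bigoplus_{kk'=n}X_k\otimes_\QQ X'_{k'}$. Here $R_n$ acts through the map $R_n\to R_k\otimes R_{k'}$ that represents the tensor product of divisors. Set
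\[
(TX)_k=\bigoplus_{l\le k}T_{l,k}X_l,\qquad T_{l,k}N=\Hom^c_{R_l}(R_{l,k},N).
\]
The summands with $l=k$ give a map $X\to TX$. Composition and tensor product of morphisms in $\Div$ are represented by maps $R_{j,k}\to R_{j,l}\otimes_{R_l}R_{l,k}$ and $R_{ll',kk'}\to R_{l,k}\otimes R_{l',k'}$. Precomposing with them gives maps
\begin{gather*}
T_{l,k}T_{j,l}N\cong\Hom^c_{R_j}(R_{j,l}\otimes_{R_l}R_{l,k},N)\to T_{j,k}N,\\
T_{l,k}N\otimes T_{l',k'}N'\to T_{ll',kk'}(N\otimes N').
\end{gather*}
The identities satisfied by the commutative monoidal category $\Div$ make $T$ a lax symmetric monoidal monad. Since $R_{l,k}$ is polynomial over $R_l$, the underlying complex of $T_{l,k}N$ is naturally the tensor product of $N$ with a fixed graded vector space. So $T$ preserves colimits, monomorphisms and quasi-isomorphisms.

\begin{define}
Let $\cA$ be the category of $T$-algebras. Write $F_k\colon\cT(R_k)\to\cA$ for the free algebra functor, and $\ev_k$ for its right adjoint. The tensor product $X\otimes X'$ is the coequalizer of the two natural maps $T(TX\boxtimes TX')\rightrightarrows T(X\boxtimes X')$.
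\end{define}

This is the usual tensor product of algebras over a symmetric monoidal monad~\cite{Sl}. It preserves colimits in each variable, and $F_kN\otimes F_{k'}N'\cong F_{kk'}(N\otimes N')$. The graded maps that commute with the structure make $\cA$ a dg-category.

\begin{lem}\label{lem: model}
The category $\cA$ is a combinatorial stable symmetric monoidal model category, whose weak equivalences are the quasi-isomorphisms. All the objects $F_kN$ are cofibrant, and the objects $F_k\QQ$ are compact generators of $\cA_\infty$.
\end{lem}
\begin{proof}
Colimits in $\cA$ are computed in $\cT$, and $T$ preserves trivial cofibrations. So the model structure transfers from $\cT$. It is stable because the shift models suspension. The generating cofibrations have the form $F_k(i)$ with $i$ a monomorphism. The pushout product of $F_k(i)$ and $F_{k'}(i')$ is $F_{kk'}$ of the pushout product of $i$ and $i'$. Over a field the latter is a monomorphism, and it is a quasi-isomorphism if $i$ or $i'$ is. The unit $F_1\QQ$ is cofibrant. Finally, the functors $\ev_k$ preserve sums and jointly detect equivalences, so the last statement follows from Lemma~\ref{lem: koszul}(1).
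\end{proof}

Thus $\cA_\infty$ is a rational, stable, presentably symmetric monoidal $\infty$-category~\cite[Section 4.1.7]{Lu}.

\begin{lem}\label{lem: Y}
There is a symmetric monoidal functor $Y\colon\DD^{\op}\to\cA_\infty$, whose restriction to $|R_k|$ is $\sigma\mapsto F_k\Omega_\sigma$.
\end{lem}
\begin{proof}
An object $f$ of $\Div(\Omega_n)$ of degree $l$ is a map $R_l\to\Omega_n$. Put $Y_n(f)=F_l\Omega_f$. A morphism $f\to g$, with $g$ of degree $k$, is a map $\alpha\colon R_{l,k}\to\Omega_n$. Let $Y_n(\alpha)\colon F_k\Omega_g\to F_l\Omega_f$ be adjoint to the $R_k$-linear map
\begin{equation}\label{eq: Y}
\Omega_g\to\Hom^c_{R_l}(R_{l,k},\Omega_f),\qquad\omega\mapsto(s\mapsto\alpha(s)\omega).
\end{equation}
The composite of the maps attached to $\alpha$ and $\alpha'$ sends $\omega$ to the function $s\otimes s'\mapsto\alpha(s)\alpha'(s')\omega$, precomposed with the map representing composition. So $Y_n$ is a functor. Multiplication of forms $\Omega_f\otimes\Omega_{f'}\to\Omega_{f\otimes f'}$ and the unit $\QQ\to\Omega_n$ make it lax symmetric monoidal. A simplicial operator $\theta\colon\Omega_n\to\Omega_{n'}$ gives a monoidal transformation $Y_n\to Y_{n'}\circ\Div(\theta)$, compatibly with composition of operators.

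All these objects are cofibrant. By the Poincar\'e lemma, the lax structure maps and the transformations are quasi-isomorphisms. After localization we therefore have a map of cocartesian fibrations over $\Delta^{\op}\times\Fin$, with fibers $(\Div(\Omega_n)^{\op})^t\to\cA_\infty^t$, that preserves cocartesian arrows. This is a cocone from $\Div(\Omega_\bullet)^{\op}$ to $\cA_\infty$ in symmetric monoidal $\infty$-categories, and it induces $Y$.
\end{proof}

\begin{thm}\label{thm: algebraic}
There is an equivalence of symmetric monoidal $\infty$-categories $\NSp_\QQ\simeq\cA_\infty$, which takes the rationalization of $\Sigma^\infty_{\NC}M_k$ to $F_k\QQ$.
\end{thm}
\begin{proof}
By~\eqref{eq: rational} and Proposition~\ref{prop: formality}, we may replace $\NSp_\QQ$ by $\Fun(\DD,\Sp_\QQ)$. The functor $Y$ extends to a colimit-preserving symmetric monoidal functor
\[
\Psi\colon\Fun(\DD,\Sp_\QQ)\to\cA_\infty,\qquad y(z^k)\mapsto F_k\QQ.
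\]
It takes a set of compact generators to a set of compact generators. So it suffices to prove that
\begin{equation}\label{eq: ff}
\Hom(y(z^k),X)\to\Hom(F_k\QQ,\Psi X)
\end{equation}
is an equivalence for $X=y(z^l)$. If $k<l$, both sides vanish. Assume $k\ge l$.

Let $i\colon|R_k|\to\DD$ be the inclusion. By Lemma~\ref{lem: Y} we have $\Psi i_!\simeq F_k\Psi_{R_k}$. The mate of this equivalence is a map $\chi\colon\Psi_{R_k}i^*X\to\ev_k\Psi X$. By adjunction, \eqref{eq: ff} is the composite
\[
\Hom(y(v),i^*X)\to\Hom(\QQ,\Psi_{R_k}i^*X)\xrightarrow{\ \chi\ }\Hom(\QQ,\ev_k\Psi X).
\]
The first map is an equivalence by Lemma~\ref{lem: koszul}(3), because $\pi_*X(z^k)$ is the rational homology of the compact manifold $\PI(\CC^l,\CC^k)$.

It remains to identify $\chi$. Let $S=\QQ\otimes_{R_l}R_{l,k}$, a polynomial ring and an $R_k$-algebra. By Lemma~\ref{lem: nerve}, the space of arrows from $z^l$ to a variable object of degree $k$ is the fiber of $|R_{l,k}|\to|R_l|$, which is $|S|$. Hence $i^*X$ is the colimit, over $\sigma\in|S|$, of the representable functor at the target of $\sigma$. As $R_k$-modules, the source and target of $\chi$ are therefore
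\[
\colim_{\sigma\in|S|}\Omega_\sigma=\Psi_S\underline\QQ\qquad\text{and}\qquad T_{l,k}\QQ=S^\vee.
\]
The map $\chi$ is given by the cocone obtained by applying $Y$ to the arrows $\sigma$. For these arrows $f=z^l$, and formula~\eqref{eq: Y} becomes~\eqref{eq: cocone}. Thus $\chi=\varepsilon_S$, which is an equivalence by Lemma~\ref{lem: koszul}(2).
\end{proof}

\begin{rem}
One cannot get a model by simply replacing each mapping space of $\PI$ by its homology: the dg-category $C_*(\PI;\QQ)$ is not formal. Indeed, $\PI(\CC^2,\CC^3)$ has the rational homology of $S^2\times S^5$. So $H_0$ splits off as a trivial module over $H_*(PU(2);\QQ)$, which is exterior on a class of degree $3$. Formality would force the homotopy orbits of $PU(2)$ to have infinite-dimensional homology, whereas they are $\CC P^2$.
\end{rem}

\end{document}
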